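\documentclass{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\Ff}{F_{\mathrm{filt}}}
\newcommand{\Rf}{R_{\mathrm{filt}}}
\newcommand{\Rc}{R_{\mathrm{chan}}}
\newcommand{\Rl}{R_{\mathrm{LOCC}}}
\newcommand{\lesep}{\leq_{\mathrm{sep}}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\lvert #1\rangle\langle #1\rvert}
\DeclareMathOperator{\tr}{tr}

\title{Distilling GHZ states from W states:\\ a partition formula for separable operations}
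\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rate at which two parties can distill maximally entangled states from a pure state is the entropy of entanglement. For three or more parties the corresponding rate of distilling GHZ states has remained undetermined even for the W state on three qubits, where the standard upper bound is the entropy $0.918\ldots$ of one qubit.

We determine this rate for \emph{separable filters}, the trace non-increasing maps with product Kraus operators, under the requirement that success probability and fidelity both tend to one. For the W state on $k$ qubits the rate is exactly $(\log_2 k)/(k-1)$. More generally, for every tensor product of weighted W states it is a minimum over the partitions of the parties, and we also obtain the exact strong converse exponent. In particular, no protocol using local operations and classical communication (LOCC) distills more than $\frac12\log_2 3=0.792\ldots$ GHZ states per three-qubit W state.

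For arbitrary tripartite pure states we characterize the rate by a hypothesis testing problem, both for separable filters and for trace-preserving separable channels. This places the rate of the W state under separable channels between $0.735$ and $0.793$. Its exact rates under separable channels and under LOCC remain open.
\end{abstract}

\section{Introduction}

Conversion rates between many copies of entangled states are a basic means of comparing their entanglement. For pure states of two parties they are determined by a single entropy~\cite{bbps}. For more parties the subject was initiated in~\cite{bprst}, and few rates are known. The standard test case is the conversion between the two kinds of genuine three-qubit entanglement~\cite{dvc},
\[
W=\tfrac1{\sqrt3}(\ket{100}+\ket{010}+\ket{001})
\qquad\text{and}\qquad
\GHZ=\tfrac1{\sqrt2}(\ket{000}+\ket{111}).
\]
Two lines of work form the background of this paper.
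\begin{itemize}
\item \emph{Distillation of GHZ states} by local operations and classical communication (LOCC). Smolin, Verstraete and Winter~\cite{svw} obtain about $0.643$ GHZ states per W state, and further protocols are given in~\cite{sme,vc19,sw22,sw23}. The best upper bound that we know of in this literature is the entropy $h(1/3)=0.918\ldots$ of one qubit. This value is attained if the success probability may be arbitrarily small~\cite{strassen,vc15}.
\item \emph{Secret key agreement} among several parties who hold correlated classical data. Here the optimal rate was found by Csisz\'ar and Narayan~\cite{cn}. It can be written as a minimum over partitions of the parties, in which a partition into $m$ blocks contributes a relative entropy divided by $m-1$~\cite{cz}.
\end{itemize}
We show that a formula of the second kind governs the first problem when LOCC is relaxed to separable operations. Our contributions are:
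\begin{itemize}
\item the exact distillation rate and strong converse exponent, under separable filters, of every tensor product of weighted W states on any number of parties,
\item an upper bound on the fidelity of distillation from an arbitrary pure state, which lowers the LOCC upper bound for the W state from $0.918\ldots$ to $0.792\ldots$,
\item a characterization of the distillation rate of every tripartite pure state by hypothesis tests, for separable filters as well as for separable channels.
\end{itemize}
We do not determine the LOCC rate of the W state. Our exact formula does show that an argument using only the product form of the Kraus operators and the inequality $\sum_tA_t^\dagger A_t\leq I$ cannot improve our upper bound.

The rest of the introduction gives the definitions and precise statements.

\textbf{Notation.} Hilbert spaces are finite-dimensional, logarithms are to base $2$, and there are $k\geq2$ parties, numbered by $[k]=\{1,\dots,k\}$. We write $H$, $h$, $S$ and $D$ for Shannon entropy, binary entropy, von Neumann entropy and relative entropy. A partition $\cP$ of $[k]$ has $|\cP|$ blocks. For an operator $X$ we write $\tr_jX$ for the partial trace over party $j$, and $X_B$ for the partial trace over the parties outside $B\subseteq[k]$.

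\subsection{Separable operations}

An operator on $\mathcal H_1\otimes\dots\otimes\mathcal H_k$ is \emph{separable} if it is a sum of tensor products of positive semidefinite operators. We write $X\lesep Y$ if $Y-X$ is separable. This implies $X\leq Y$.

\begin{definition}[Filters and channels]
A \emph{separable map} is a map $\Lambda(X)=\sum_tA_tXA_t^\dagger$ with finitely many Kraus operators of the form $A_t=A_{t,1}\otimes\dots\otimes A_{t,k}$. Put $\Lambda^\dagger(I)=\sum_tA_t^\dagger A_t$. We call $\Lambda$ a \emph{separable filter} if $\Lambda^\dagger(I)\leq I$, and a \emph{separable channel} if $\Lambda^\dagger(I)=I$.
\end{definition}

Every LOCC protocol implements a separable channel, see~\cite{clmow}. A filter describes the successful branch of an operation. No condition is placed on the branch that fails, so a filter need not be part of a separable channel.

Let $\GHZ_K=K^{-1/2}\sum_{m=1}^K\ket m^{\otimes k}$. For a separable map with output space $(\C^K)^{\otimes k}$ put
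\[
F(\Lambda,\psi)=\bra{\GHZ_K}\Lambda(\proj\psi)\ket{\GHZ_K}=\sum_t\bigl|\bra{\GHZ_K}A_t\ket\psi\bigr|^2.
\]
For a filter and a unit vector $\psi$, this is the success probability multiplied by the fidelity conditioned on success. Let $\Ff(\psi,K)$ be its supremum over all separable filters.

\begin{definition}[Distillation rates]
For a pure state $\psi$, let $\Rf(\psi)$ be the supremum of the numbers $R\geq0$ such that $\Ff(\psi^{\otimes n},\lceil2^{nR}\rceil)\to1$. Define $\Rc(\psi)$ and $\Rl(\psi)$ in the same way, using separable channels and LOCC protocols.
\end{definition}

Thus even a filter has to succeed with probability tending to one, and
\[
\Rl(\psi)\leq\Rc(\psi)\leq\Rf(\psi).
\]

\subsection{The partition formula}

For a probability vector $p$ on $[k]$, the \emph{weighted W state} is
\[
W_p=\sqrt{p_1}\,\ket{10\cdots0}+\sqrt{p_2}\,\ket{01\cdots0}+\dots+\sqrt{p_k}\,\ket{00\cdots1}.
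\]
Zero weights are allowed, so the entanglement may involve any subset of the parties. A tuple $\mathbf p=(p^1,\dots,p^s)$ of probability vectors defines a \emph{network of W states} $W_{\mathbf p}=W_{p^1}\otimes\dots\otimes W_{p^s}$, in which party $j$ holds the $j$th qubit of every factor. For a partition $\cP$ let $p_\cP=(\sum_{j\in B}p_j)_{B\in\cP}$, and put
\[
C(\mathbf p)=\min_{|\cP|\geq2}\ \frac1{|\cP|-1}\sum_{e=1}^sH(p^e_\cP).
\]
Our main result identifies this number as the distillation rate.

\begin{theorem}\label{thm:main}
Every network of W states satisfies $\Rf(W_{\mathbf p})=C(\mathbf p)$. Moreover, for every $R\geq0$,
\begin{equation}\label{eq:exponent}
\lim_{n\to\infty}-\frac1n\log\Ff\bigl(W_{\mathbf p}^{\otimes n},\lceil2^{nR}\rceil\bigr)
=\min_{\mathbf q}\ \Bigl[\,\sum_{e=1}^sD(q^e\|p^e)+\max\{R-C(\mathbf q),0\}\Bigr],
\end{equation}
where $\mathbf q$ ranges over $s$-tuples of probability vectors on $[k]$. The right-hand side is positive if $R>C(\mathbf p)$.
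\end{theorem}

A partition with two blocks contributes the entropy of entanglement across that cut. The improvement over the entropy bound comes from the finer partitions. For the symmetric W state the finest one is optimal.

\begin{corollary}\label{cor:W}
Let $W_k$ be the W state on $k$ qubits with uniform weights. Then
\[
\Rl(W_k)\leq\Rc(W_k)\leq\Rf(W_k)=\frac{\log k}{k-1}.
\]
\end{corollary}

Although $C(\mathbf p)$ has the shape of the Csisz\'ar--Narayan formula, it is in general different from the secret key rate of the distribution obtained by measuring in the computational basis. That key rate, which Vrana and Christandl~\cite{vc19} achieve as an LOCC distillation rate, is $\log\frac32=0.584\ldots$ for $W_3$. Our protocol instead uses a random code of product vectors with random phases. The average of such vectors is familiar as the closest separable state to the W state~\cite{wegm}.

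\subsection{A converse for all pure states}

For a pure state $\psi$ let $\gamma(\psi)$ be the maximum of $|\langle a_1\otimes\dots\otimes a_k|\psi\rangle|^2$ over unit vectors $a_j$. The number $-\log\gamma(\psi)$ is the logarithmic geometric measure of entanglement~\cite{wg}.

\begin{theorem}\label{thm:converse}
For every unit vector $\psi\in\C^{d_1}\otimes\dots\otimes\C^{d_k}$ and every $K$,
\[
\Ff(\psi,K)\leq\frac1K\bigl(\gamma(\psi)\,d_1\cdots d_k\bigr)^{1/(k-1)}.
\]
\end{theorem}

Equality holds for $\psi=\GHZ_d$ and $K\geq d$. For a bipartite maximally entangled state the statement is a well-known fidelity bound, see~\cite{rains}. The geometric measure was used to constrain separable measurements by Hayashi, Markham, Murao, Owari and Virmani~\cite{hmmov}. The exponent $1/(k-1)$ parallels the converse for classical key agreement of Tyagi and Watanabe~\cite{tw}.

\subsection{Arbitrary tripartite states}

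For three parties the two halves of our argument match for every state, at the price of a formula that involves many copies. Let $\psi$ be a tripartite pure state with one-party marginals $\rho_1,\rho_2,\rho_3$, and let $\preceq$ be one of the two orders $\leq$ and $\lesep$.

\begin{definition}[Testable rates]\label{def:test}
A real number $R$ is \emph{$\preceq$-testable} for $\psi$ if there are separable operators $\Omega_n$ on $n$ copies of the system such that $\bra{\psi^{\otimes n}}\Omega_n\ket{\psi^{\otimes n}}\to1$ and, for all large $n$,
\begin{enumerate}[label=\upshape(T\arabic*)]
\item\label{T1} $\Omega_n\preceq I$,
\item\label{T2} $\tr_j\bigl(\Omega_n\,\rho_j^{\otimes n}\bigr)\preceq2^{-nR}I$ for $j=1,2,3$,
\item\label{T3} $\tr\bigl(\Omega_n\,(\rho_1^{\otimes n}\otimes\rho_2^{\otimes n}\otimes\rho_3^{\otimes n})\bigr)\leq2^{-2nR}$.
\end{enumerate}
\end{definition}

The test $\Omega_n$ accepts $\psi^{\otimes n}$. It rejects with exponent $R$ when one party is replaced by an independent copy of its marginal, whatever the other two hold, and with exponent $2R$ when all three are replaced.

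\begin{theorem}\label{thm:test}
For every tripartite pure state $\psi$, the rate $\Rf(\psi)$ is the supremum of the $\leq$-testable numbers, and $\Rc(\psi)$ is the supremum of the $\lesep$-testable numbers.
\end{theorem}

The passage from protocols to tests adapts the method of~\cite{tw}. The opposite passage lets us build trace-preserving protocols out of single-copy measurements.

\begin{corollary}\label{cor:channel}
The three-qubit W state satisfies $0.735<\Rc(W_3)\leq\frac12\log3<0.793$.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}, and Section~\ref{sec:coding} gives the random coding construction. Section~\ref{sec:W} combines them to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:W}. Section~\ref{sec:three} proves Theorem~\ref{thm:test} and Corollary~\ref{cor:channel}. Appendix~\ref{sec:appendix} contains the proof of an inequality for random partitions that is needed in Section~\ref{sec:W}.

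\section{Upper bounds on the fidelity}\label{sec:converse}

\subsection{Basic properties}

The order $\lesep$ is preserved by sums, by conjugation with product operators, and by the maps $X\mapsto\tr_j(X\sigma)$, where $\sigma\geq0$ acts on party $j$. If $X$ and $X'$ are separable, $X\lesep Y$ and $X'\lesep Y'$, then $X\otimes X'\lesep Y\otimes Y'$. We use these facts without further mention.

For a partition $\cP$ with at least two blocks, let $\psi^\cP$ denote the state $\psi$ with each block regarded as one party.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{b:norm} For a separable filter $\Lambda$, the function $\psi\mapsto F(\Lambda,\psi)^{1/2}$ is a seminorm and is at most $\|\psi\|$.
\item\label{b:iso} If $V_1,\dots,V_k$ are isometries, then $\Ff((V_1\otimes\dots\otimes V_k)\psi,K)=\Ff(\psi,K)$.
\item\label{b:group} We have $\Ff(\psi,K)\leq\Ff(\psi^\cP,K)$.
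\item\label{b:complete} If $\Lambda$ is a separable map with $\Lambda^\dagger(I)\lesep I$, then there is a separable channel $\Lambda'$ with $F(\Lambda',\psi)\geq F(\Lambda,\psi)$ for all $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{b:norm} The function is the Euclidean norm of the vector $(\bra{\GHZ_K}A_t\ket\psi)_t$, which is linear in $\psi$. Its square is at most $\sum_t\|A_t\psi\|^2\leq\|\psi\|^2$.

\ref{b:iso} Composing a filter with $\bigotimes_jV_j$ or with $\bigotimes_jV_j^\dagger$ gives a filter.

\ref{b:group} A filter remains separable after grouping. Follow it by the contraction $\sum_m\ket m\bra m^{\otimes|B|}$ on each block $B$. This does not change the overlaps with the respective GHZ states.

\ref{b:complete} Write $I-\Lambda^\dagger(I)=\sum_r\proj{u_r}$ with product vectors $u_r$, and add the Kraus operators $\ket1^{\otimes k}\bra{u_r}$.
\end{proof}

\subsection{The bound by the geometric measure}

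\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\Lambda$ be a separable filter, and write $\gamma=\gamma(\psi)$. Put
\[
a_{t,j,m}=A_{t,j}^\dagger\ket m,\qquad
c_{t,m}=\bigl|\langle a_{t,1,m}\otimes\dots\otimes a_{t,k,m}|\psi\rangle\bigr|,\qquad
P_t=\|A_t\psi\|^2,\qquad Q_t=\tr A_t^\dagger A_t.
\]
Since $\Lambda^\dagger(I)\leq I$, we have $\sum_tP_t\leq1$ and $\sum_tQ_t\leq d_1\cdots d_k$.

The numbers $c_{t,m}$ are the absolute values of the diagonal coefficients of $A_t\psi$, so $\sum_mc_{t,m}^2\leq P_t$. They also satisfy $c_{t,m}^2\leq\gamma\prod_j\|a_{t,j,m}\|^2$. H\"older's inequality with $k$ factors gives
\[
\sum_mc_{t,m}^{2/k}\leq\gamma^{1/k}\prod_{j=1}^k\Bigl(\sum_m\|a_{t,j,m}\|^2\Bigr)^{1/k}=(\gamma Q_t)^{1/k}.
\]
We interpolate between these two bounds. For $\theta=k/(2k-2)\in(0,1]$ we have $2(1-\theta)+2\theta/k=1$, and so
\[
\Bigl(\sum_mc_{t,m}\Bigr)^2
\leq\Bigl(\sum_mc_{t,m}^2\Bigr)^{2-2\theta}\Bigl(\sum_mc_{t,m}^{2/k}\Bigr)^{2\theta}
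\leq P_t^{\frac{k-2}{k-1}}(\gamma Q_t)^{\frac1{k-1}}.
\]
For $k=2$ the factors with exponent zero are omitted. A last application of H\"older's inequality, now to the sum over $t$, yields
\[
K\,F(\Lambda,\psi)\leq\sum_t\Bigl(\sum_mc_{t,m}\Bigr)^2
\leq\Bigl(\sum_tP_t\Bigr)^{\frac{k-2}{k-1}}\Bigl(\gamma\sum_tQ_t\Bigr)^{\frac1{k-1}}
\leq(\gamma\,d_1\cdots d_k)^{\frac1{k-1}}.\qedhere
\]
\end{proof}

\section{Random codes of product vectors}\label{sec:coding}

Every protocol in this paper comes from the following construction. It produces a separable map that has the right overlap with the GHZ state, and expresses the cost of normalizing that map as a sum over partitions.

\begin{lemma}[Random coding]\label{lem:coding}
Let $v=v_1\otimes\dots\otimes v_k$ be a random product vector with finitely many possible values, all of which satisfy $\langle v|\psi\rangle=1$. For $B\subseteq[k]$ put
\[
G^B=\E\bigotimes_{j\in B}\proj{v_j}.
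\]
For every $K$ there is a separable map $\Lambda$ with output space $(\C^K)^{\otimes k}$ such that $F(\Lambda,\psi)=1$ and
\[
\Lambda^\dagger(I)\lesep G^{[k]}+\sum_{|\cP|\geq2}K^{|\cP|-1}\bigotimes_{B\in\cP}G^B.
\]
\end{lemma}
\begin{proof}
Let $t=(v^1,\dots,v^K)$ consist of $K$ independent copies of $v$. To each possible value of $t$ assign the Kraus operator
\[
A_t=\sqrt{\frac{\Pr(t)}K}\ \bigotimes_{j=1}^k\Bigl(\sum_{m=1}^K\ket m\bra{v_j^m}\Bigr).
\]
Then $\bra{\GHZ_K}A_t\ket\psi=\sqrt{\Pr(t)}\,K^{-1}\sum_m\langle v^m|\psi\rangle=\sqrt{\Pr(t)}$, and hence $F(\Lambda,\psi)=1$. Furthermore,
\[
\Lambda^\dagger(I)=\frac1K\sum_{m_1,\dots,m_k=1}^K\E\bigotimes_{j=1}^k\proj{v_j^{m_j}}.
\]
Given $(m_1,\dots,m_k)$, let $\cP$ be the partition of $[k]$ according to the value of $m_j$. By independence the corresponding expectation is the separable operator $\bigotimes_{B\in\cP}G^B$. Each partition arises from at most $K^{|\cP|}$ tuples.
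\end{proof}

\section{Networks of W states}\label{sec:W}

We decompose a power of $W_{\mathbf p}$ into states of fixed type. On each of them the bounds of Sections~\ref{sec:converse} and~\ref{sec:coding} agree up to a constant factor.

\subsection{States of fixed type}

Let $N=N_1\sqcup\dots\sqcup N_s$ be a finite set. A \emph{type} is an array $\tau=(n_{e,j})$ of nonnegative integers, indexed by $e\in[s]$ and $j\in[k]$, with $\sum_jn_{e,j}=|N_e|$. Let $X_j$ be the family of subsets of $N$ that have $n_{e,j}$ elements in $N_e$ for every $e$. Let $Y_\tau$ be the set of tuples $(x_1,\dots,x_k)\in X_1\times\dots\times X_k$ whose members are disjoint, and hence cover $N$. Put $M=|Y_\tau|$ and
\[
\psi_\tau=\frac1{\sqrt M}\sum_{(x_1,\dots,x_k)\in Y_\tau}\ket{x_1}\otimes\dots\otimes\ket{x_k}
\ \in\ \C^{X_1}\otimes\dots\otimes\C^{X_k}.
\]
For $B\subseteq[k]$ write $n_{e,B}=\sum_{j\in B}n_{e,j}$. We need the numbers
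\[
L_B=\prod_e\frac{n_{e,B}!}{\prod_{j\in B}n_{e,j}!},\qquad
M_\cP=\prod_e\frac{|N_e|!}{\prod_{B\in\cP}n_{e,B}!},\qquad
\kappa(\tau)=\min_{|\cP|\geq2}M_\cP^{1/(|\cP|-1)}\geq1.
\]
They are related by $M=M_\cP\prod_{B\in\cP}L_B$ for every partition $\cP$.

The geometric measure of $\psi_\tau$ is controlled by the next inequality. For $s=1$ and sets $x_j$ of size one, it is the permanent inequality of Carlen, Lieb and Loss~\cite{cll}. See~\cite{bcelm} for inequalities of this kind with larger blocks, and~\cite{zch} for the related multiplicativity of $\gamma$ on states with nonnegative coefficients. A short proof of the version we need is in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:cll}
Let $(x_1,\dots,x_k)$ be uniformly distributed on $Y_\tau$. For all functions $f_j\colon X_j\to\C$,
\[
\Bigl|\E\prod_{j=1}^kf_j(x_j)\Bigr|^2\leq\prod_{j=1}^k\E|f_j(x_j)|^2.
\]
\end{lemma}

\begin{proposition}\label{prop:upper}
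For every type $\tau$ and every $K$ we have $\Ff(\psi_\tau,K)\leq\kappa(\tau)/K$.
\end{proposition}
\begin{proof}
Each $x_j$ is uniformly distributed on $X_j$. For unit vectors $f_j\in\C^{X_j}$, Lemma~\ref{lem:cll} therefore gives
\[
|\langle\psi_\tau|f_1\otimes\dots\otimes f_k\rangle|^2=M\Bigl|\E\prod_jf_j(x_j)\Bigr|^2\leq\frac M{|X_1|\cdots|X_k|}.
\]
By Theorem~\ref{thm:converse}, we get $\Ff(\psi_\tau,K)\leq M^{1/(k-1)}/K$.

Now let $\cP$ be any partition with at least two blocks, and let $B\in\cP$. A set $x$ with $n_{e,B}$ elements in each $N_e$ can be split into sets $x_j\in X_j$, $j\in B$, in exactly $L_B$ ways. The normalized sums over these splittings are orthonormal as $x$ varies. Hence $\psi_\tau^\cP$ is the image under local isometries of the $|\cP|$-party state of type $(n_{e,B})$, which has $M_\cP$ terms. Applying the first paragraph to that state, and using Lemma~\ref{lem:basic}\ref{b:iso} and~\ref{b:group}, we obtain $\Ff(\psi_\tau,K)\leq M_\cP^{1/(|\cP|-1)}/K$.
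\end{proof}

\subsection{A code of random phases}

Let $b_k$ be the number of partitions of $[k]$.

\begin{proposition}\label{prop:lower}
If $K\leq\kappa(\tau)$, then $\Ff(\psi_\tau,K)\geq(1+b_kK/\kappa(\tau))^{-1}$.
\end{proposition}
\begin{proof}
Let $z_i$, $i\in N$, be independent uniformly random $(k+1)$th roots of unity, and write $z^x=\prod_{i\in x}z_i$. Put
\[
a_j=\sum_{x\in X_j}z^x\ket x,\qquad v_1=\frac{\overline{z^N}}{\sqrt M}\,a_1,\qquad v_j=a_j\quad(j\geq2).
\]
Every tuple in $Y_\tau$ satisfies $z^{x_1}\cdots z^{x_k}=z^N$. Hence $v=v_1\otimes\dots\otimes v_k$ satisfies $\langle v|\psi_\tau\rangle=1$.

Consider the operator $J^B=\E\bigotimes_{j\in B}\proj{a_j}$. To a tuple $(x_j)_{j\in B}$ associate the vector $w\in\{0,\dots,k\}^N$ in which $w_i$ counts the sets $x_j$ containing $i$. The entry of $J^B$ between two tuples with vectors $w$ and $w'$ is $\E\prod_iz_i^{w_i-w'_i}$. This is $1$ if $w=w'$ and $0$ otherwise. So $J^B$ is a direct sum of all-ones matrices, and its norm is the largest number of tuples with a common vector $w$.

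We claim that this number is at most $L_B$. Place $w_i$ ordered tokens on each element $i$. There are then $n_{e,B}$ tokens on $N_e$. A tuple with vector $w$ labels the tokens on $i$ by the parties $j\in B$ with $i\in x_j$, in increasing order. This labelling determines the tuple, and it uses the label $j$ exactly $n_{e,j}$ times on $N_e$. There are $L_B$ labellings with these counts, which proves the claim.

In the notation of Lemma~\ref{lem:coding}, it follows that
\[
\bigotimes_{B\in\cP}G^B=\frac1M\bigotimes_{B\in\cP}J^B\leq\frac{\prod_{B\in\cP}L_B}M\,I=\frac1{M_\cP}\,I
\]
for every partition $\cP$. In particular $G^{[k]}\leq I$. For $|\cP|\geq2$ we have
\[
\frac{K^{|\cP|-1}}{M_\cP}\leq\Bigl(\frac K{\kappa(\tau)}\Bigr)^{|\cP|-1}\leq\frac K{\kappa(\tau)}.
\]
Thus the map of Lemma~\ref{lem:coding} becomes a separable filter after division by $1+b_kK/\kappa(\tau)$.
\end{proof}

If $K>\kappa(\tau)$, we use the filter for $K'=\lfloor\kappa(\tau)\rfloor\geq\kappa(\tau)/2$ and embed $\C^{K'}$ in $\C^K$, which multiplies $F$ by $K'/K$. Together with Proposition~\ref{prop:upper}, this gives for every $K$
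\begin{equation}\label{eq:oneshot}
\frac1{2(1+b_k)}\min\Bigl\{1,\frac{\kappa(\tau)}K\Bigr\}\leq\Ff(\psi_\tau,K)\leq\min\Bigl\{1,\frac{\kappa(\tau)}K\Bigr\}.
\end{equation}

\subsection{Many copies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_e$ index the $n$ copies of $W_{p^e}$, and identify the basis vectors of each party with the subsets of $N$. Then
\[
W_{\mathbf p}^{\otimes n}=\sum_\tau\sqrt{\Pr(\tau)}\,\psi_\tau,
\]
where under $\Pr$ the rows $(n_{e,j})_j$ are independent and multinomial with parameters $n$ and $p^e$. Party $j$ can determine the numbers $(n_{e,j})_e$ by a projective measurement. These $k$ measurements, followed by a separable filter depending on their outcome $\tau$, form a separable filter. This gives the first inequality below, and Lemma~\ref{lem:basic}\ref{b:norm} and~\ref{b:iso} give the second:
\begin{equation}\label{eq:sandwich}
\sum_\tau\Pr(\tau)\Ff(\psi_\tau,K)\leq\Ff(W_{\mathbf p}^{\otimes n},K)
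\leq\Bigl(\sum_\tau\sqrt{\Pr(\tau)\Ff(\psi_\tau,K)}\Bigr)^2.
\end{equation}

There are at most $(n+1)^{sk}$ types. Write $\mathbf q=\tau/n$. The standard estimates for multinomial coefficients~\cite{ck} give, uniformly in $\tau$,
\[
\Pr(\tau)=2^{-n\sum_eD(q^e\|p^e)+O(\log n)},\qquad\kappa(\tau)=2^{nC(\mathbf q)+O(\log n)}.
\]
Take $K=\lceil2^{nR}\rceil$. Both outer expressions in~\eqref{eq:sandwich} are within a polynomial factor of $\max_\tau\Pr(\tau)\Ff(\psi_\tau,K)$. By~\eqref{eq:oneshot}, the exponent of the term with index $\tau$ is the expression in brackets in~\eqref{eq:exponent}, up to $O((\log n)/n)$. That expression is continuous on the compact set where each $q^e$ is supported inside the support of $p^e$, and infinite elsewhere. The normalized types become dense in this set, and~\eqref{eq:exponent} follows.

The minimum in~\eqref{eq:exponent} can vanish only at $\mathbf q=\mathbf p$, and then only if $R\leq C(\mathbf p)$. Hence it is positive for $R>C(\mathbf p)$, and $\Rf(W_{\mathbf p})\leq C(\mathbf p)$.

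Finally let $0\leq R<C(\mathbf p)$. By the law of large numbers and the continuity of $C$, there is a $\delta>0$ such that $K/\kappa(\tau)\leq2^{-n\delta}$ with probability tending to one. Proposition~\ref{prop:lower} shows that the left-hand side of~\eqref{eq:sandwich} tends to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:W}]
Let $p$ be uniform and let $\cP$ have blocks of sizes $r_1,\dots,r_m$. Convexity of $r\log r$ on $[1,k]$ gives $r\log r\leq\frac{r-1}{k-1}\,k\log k$. Therefore
\[
H(p_\cP)=\log k-\frac1k\sum_{i=1}^mr_i\log r_i\geq\log k-\frac{k-m}{k-1}\log k=(m-1)\,\frac{\log k}{k-1},
\]
with equality for the partition into singletons. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Tripartite states and hypothesis testing}\label{sec:three}

In this section $k=3$. We treat filters and channels together: the symbol $\preceq$ means $\leq$ for filters and $\lesep$ for channels. We write $\Psi=\psi^{\otimes n}$ and $S_j=S(\rho_j)$.

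\subsection{From protocols to tests}

\begin{proposition}\label{prop:totest}
Suppose that a sequence of separable filters (respectively, channels) $\Lambda_n$ with output size $K=\lceil2^{nR}\rceil$ satisfies $F(\Lambda_n,\Psi)\to1$. Then $R-\eta$ is $\preceq$-testable for every $\eta>0$.
\end{proposition}
\begin{proof}
Fix $n$, and put $\sigma_j=\rho_j^{\otimes n}$ and $L=2^{n\eta}$. In terms of the Kraus operators of $\Lambda_n$ let
\[
E_{t,j,m}=A_{t,j}^\dagger\proj mA_{t,j},\qquad E_{t,j}=\sum_mE_{t,j,m}.
\]
Call $m$ \emph{light for $t$} if $\tr(E_{t,j,m}\sigma_j)\leq\frac LK\tr(E_{t,j}\sigma_j)$ for all three $j$. For each $t$, at most $3K/L$ values of $m$ are not light. Define
\[
\Omega_n=\sum_t\ \sum_{m\text{ light for }t}E_{t,1,m}\otimes E_{t,2,m}\otimes E_{t,3,m}.
\]
Then $\Omega_n\lesep\Lambda_n^\dagger(I)\preceq I$, which is~\ref{T1}.

For given $t$, the part of $\GHZ_K$ with indices that are not light has squared norm at most $3/L$. By the Cauchy--Schwarz inequality,
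\[
|\bra{\GHZ_K}A_t\ket\Psi|\leq\Bigl(\sum_{m\text{ light for }t}|\bra{mmm}A_t\ket\Psi|^2\Bigr)^{1/2}+\sqrt{3/L}\,\|A_t\Psi\|.
\]
Taking the Euclidean norm over $t$ gives $F(\Lambda_n,\Psi)^{1/2}\leq\bra\Psi\Omega_n\ket\Psi^{1/2}+\sqrt{3/L}$. Hence $\bra\Psi\Omega_n\ket\Psi\to1$.

Using lightness at party $3$, we find
\[
\tr_3(\Omega_n\sigma_3)\lesep\frac LK\sum_t\tr(E_{t,3}\sigma_3)\,E_{t,1}\otimes E_{t,2}
=\frac LK\tr_3\bigl(\Lambda_n^\dagger(I)\sigma_3\bigr)\preceq\frac LK\,I,
\]
and likewise for the other parties. Using lightness at two parties and summing over $m$ at the third, we find
\[
\tr\bigl(\Omega_n(\sigma_1\otimes\sigma_2\otimes\sigma_3)\bigr)\leq\Bigl(\frac LK\Bigr)^2\sum_t\prod_j\tr(E_{t,j}\sigma_j)\leq\Bigl(\frac LK\Bigr)^2.
\]
Since $L/K\leq2^{-n(R-\eta)}$, these are~\ref{T2} and~\ref{T3} for $R-\eta$.
\end{proof}

\subsection{From tests to protocols}

To feed a test into Lemma~\ref{lem:coding}, we need its one-party marginals to be nearly flat. We obtain this from the action of the symmetric group $\mathfrak S_n$ on the $n$ copies.

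\begin{lemma}\label{lem:flat}
Let $\rho$ be a state on $\C^d$ with entropy $S$, and let $\eta>0$. There are $\mathfrak S_n$-invariant projectors $\Pi$ on $(\C^d)^{\otimes n}$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{f:1} $\tr(\rho^{\otimes n}\Pi)\to1$ as $n\to\infty$,
\item\label{f:2} $\Pi\leq2^{n(S+\eta)}\rho^{\otimes n}$,
\item\label{f:3} every $\mathfrak S_n$-invariant state supported in the range of $\Pi$ is at most $2^{-n(S-2\eta)}I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Decompose each eigenspace of $\rho^{\otimes n}$ into orthogonal irreducible representations of $\mathfrak S_n$. By Schur--Weyl duality and the Weyl dimension formula, the total number of summands is at most $(n+1)^{d^2}$. Let $\Pi$ project onto the sum of those summands $V$ whose eigenvalue $r$ satisfies
\[
2^{-n(S+\eta)}\leq r\leq2^{-n(S-\eta)}\qquad\text{and}\qquad r\dim V\geq2^{-n\eta}.
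\]
The summands violating the first condition have total weight tending to zero, by the law of large numbers. Those violating the second have total weight at most $(n+1)^{d^2}2^{-n\eta}$. This proves~\ref{f:1}, and~\ref{f:2} is immediate. Every irreducible representation occurring in the range of $\Pi$ has dimension at least $2^{n(S-2\eta)}$. The eigenspaces of an invariant state are subrepresentations, so each of its nonzero eigenvalues has at least this multiplicity. This proves~\ref{f:3}.
\end{proof}

\begin{proposition}\label{prop:toprotocol}
Let $R$ be $\preceq$-testable and let $0<5\eta<R$. There are separable filters (respectively, channels) $\Lambda_n$ with output size $K=\lceil2^{n(R-5\eta)}\rceil$ such that $F(\Lambda_n,\Psi)\to1$.
\end{proposition}
\begin{proof}
Averaging over $\mathfrak S_n$ preserves all conditions of Definition~\ref{def:test}, so we may take $\Omega_n$ to be invariant. Let $\Pi_j$ be the projector of Lemma~\ref{lem:flat} for $\rho_j$, let $\Pi=\Pi_1\otimes\Pi_2\otimes\Pi_3$, and put $\Omega=\Pi\Omega_n\Pi$. This operator is separable and invariant. We have $\bra\Psi\Omega\ket\Psi\to1$, because $\|\Pi\Psi-\Psi\|\to0$ and $0\leq\Omega_n\leq I$. Conditions~\ref{T1}--\ref{T3}, Lemma~\ref{lem:flat}\ref{f:2} and the separability of $\Omega_n$ give
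\begin{equation}\label{eq:projected}
\Omega\preceq I,\qquad\tr_j\Omega\preceq2^{n(S_j+\eta-R)}I,\qquad\tr\Omega\leq2^{n(S_1+S_2+S_3+3\eta-2R)}.
\end{equation}

Write $\Omega=\sum_xw_x\proj{a_x}$ with finitely many unit product vectors $a_x$ and weights $w_x>0$. After replacing each term by the average of its translates, we may assume that $\mathfrak S_n$ permutes the terms. The factors of each $a_x$ lie in the ranges of the $\Pi_j$. Put $c_x=\langle a_x|\Psi\rangle$. For each integer $\ell\geq0$ let $\Omega^\ell$ be the sum of the terms with
\[
2^{-\ell-1}<|c_x|^2\leq2^{-\ell}.
\]
We consider only the finitely many $\ell$ with $\Omega^\ell\neq0$. Put $t_\ell=\tr\Omega^\ell$ and $q_\ell=\bra\Psi\Omega^\ell\ket\Psi$. Then
\[
\sum_\ell\Omega^\ell\lesep\Omega,\qquad\sum_\ell q_\ell=\bra\Psi\Omega\ket\Psi,\qquad q_\ell\geq2^{-\ell-1}t_\ell.
\]
Since $\Psi$ is invariant, so is each $\Omega^\ell$. By Lemma~\ref{lem:flat}\ref{f:3}, the normalized marginals satisfy
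\begin{equation}\label{eq:flat}
\sigma_j^\ell\coloneqq(\Omega^\ell)_{\{j\}}/t_\ell\leq2^{-n(S_j-2\eta)}I.
\end{equation}

Fix $\ell$. Choose a term $x$ of $\Omega^\ell$ with probability $w_x|c_x|^2/q_\ell$ and let $v=a_x/\overline{c_x}$, where the scalar is absorbed in the first factor. Then $\langle v|\Psi\rangle=1$. The operators of Lemma~\ref{lem:coding} satisfy
\[
G^B=\frac{(\Omega^\ell)_B}{q_\ell}\quad\text{if }1\in B,\qquad
G^B\lesep\frac{2^{-\ell}(\Omega^\ell)_B}{q_\ell}\lesep\frac{2(\Omega^\ell)_B}{t_\ell}\quad\text{if }1\notin B.
\]
That lemma therefore gives a separable map $\Lambda^{(\ell)}$ with $F(\Lambda^{(\ell)},\Psi)=1$ and
\[
q_\ell\,(\Lambda^{(\ell)})^\dagger(I)\lesep\Omega^\ell+2K\sum_{j=1}^3\sigma_j^\ell\otimes\tr_j\Omega^\ell+4K^2t_\ell\,\sigma_1^\ell\otimes\sigma_2^\ell\otimes\sigma_3^\ell.
\]

Let $\Lambda=\sum_\ell q_\ell\Lambda^{(\ell)}$, so that $F(\Lambda,\Psi)=\bra\Psi\Omega\ket\Psi\to1$. Insert~\eqref{eq:flat} in the last inequality, sum over $\ell$, and apply~\eqref{eq:projected}. The result is
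\[
\Lambda^\dagger(I)\preceq(1+\varepsilon_n)I,\qquad\varepsilon_n=6K\,2^{n(3\eta-R)}+4K^2\,2^{n(9\eta-2R)}.
\]
By the choice of $K$ we have $\varepsilon_n\to0$. The map $\Lambda/(1+\varepsilon_n)$ is the required filter. When $\preceq$ is $\lesep$, it extends to a separable channel by Lemma~\ref{lem:basic}\ref{b:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The number $0$ is testable with $\Omega_n=I$. Let $\eta\to0$ in Propositions~\ref{prop:totest} and~\ref{prop:toprotocol}.
\end{proof}

\subsection{Separable channels for the W state}

\begin{proof}[Proof of Corollary~\ref{cor:channel}]
The upper bound is part of Corollary~\ref{cor:W}. For the lower bound we combine two tests, both symmetric in the parties.

Each marginal of $W_3$ is $\rho=\operatorname{diag}(\frac23,\frac13)$, with entropy $S=\log3-\frac23$. Fix $\eta>0$, and let $\Pi$ project onto the strings whose probability under $\rho^{\otimes n}$ lies between $2^{-n(S+\eta)}$ and $2^{-n(S-\eta)}$. Given a separable operator $\Theta\lesep I$ on three qubits with $\Theta W_3=W_3$, put
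\[
\Theta_n=(\Pi\otimes\Pi\otimes\Pi)\,\Theta^{\otimes n}\,(\Pi\otimes\Pi\otimes\Pi).
\]
Then $\Theta_n\lesep I$, and $\Theta_n$ accepts $W_3^{\otimes n}$ with probability tending to one.

\emph{The basis test.} Let $\Theta$ project onto the span of $\ket{100}$, $\ket{010}$ and $\ket{001}$. Then $\Theta_n$ is diagonal and accepts at most $3^n$ triples of strings, in which any two strings determine the third. Hence
\begin{equation}\label{eq:basis}
\tr_3(\Theta_n\rho^{\otimes n})\lesep2^{-n(S-\eta)}I,\qquad
\tr\bigl(\Theta_n(\rho^{\otimes n})^{\otimes3}\bigr)\leq2^{-n(3S-\log3-3\eta)}.
\end{equation}

\emph{The phase test.} Let $z$ be a uniformly random fourth root of unity, let $a_z=\ket0+z\ket1$, and put $\Theta=\frac13\E\,\proj{a_z}^{\otimes3}$. The entry of $\Theta$ between two strings is $\frac13$ if they have the same Hamming weight and $0$ otherwise. Thus $\Theta W_3=W_3$ and $\tr(\Theta\rho^{\otimes3})=\frac13$. Let $U$ be the product unitary that multiplies $\ket{x_1x_2x_3}$ by $e^{2\pi i(x_2+2x_3)/3}$. Distinct strings of the same weight receive distinct phases, so
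\[
\Theta+U\Theta U^\dagger+U^2\Theta(U^2)^\dagger=I.
\]
This shows that $\Theta\lesep I$.

We have $\tr_3(\Theta\rho)=\frac13(I+J)$, where $J=\ket{01}\bra{10}+\ket{10}\bra{01}$. For $u_z=2^{-1/4}\ket0+2^{1/4}z\ket1$,
\[
\E\,\proj{u_z}\otimes\proj{u_{-z}}=\operatorname{diag}(\tfrac12,1,1,2)-J.
\]
Adding this separable operator to $I+J$, and using $2<3/\sqrt2$, we obtain
\[
I+J\lesep\operatorname{diag}(\tfrac32,2,2,3)\lesep\rho^{-1/2}\otimes\rho^{-1/2}.
\]
Take the $n$th tensor power, and use $\Pi\rho^{\otimes n}\Pi\leq\rho^{\otimes n}$ and $\Pi(\rho^{-1/2})^{\otimes n}\Pi\leq2^{n(S+\eta)/2}I$. This gives
\begin{equation}\label{eq:phase}
\tr_3(\Theta_n\rho^{\otimes n})\lesep3^{-n}2^{n(S+\eta)}I=2^{-n(2/3-\eta)}I,\qquad
\tr\bigl(\Theta_n(\rho^{\otimes n})^{\otimes3}\bigr)\leq3^{-n}.
\end{equation}

Now apply the phase test to $\lfloor\lambda n\rfloor$ copies and the basis test to the others, where $0<\lambda<1$. The bounds~\eqref{eq:basis} and~\eqref{eq:phase} multiply. As $\eta$ is arbitrary, Theorem~\ref{thm:test} yields
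\[
\Rc(W_3)\geq\min\Bigl\{\tfrac23\lambda+(1-\lambda)\bigl(\log3-\tfrac23\bigr),\ \tfrac\lambda2\log3+(1-\lambda)(\log3-1)\Bigr\}.
\]
For $\lambda=0.726$ both entries exceed $0.7356$.
\end{proof}

\appendix

\section{An inequality for random partitions}\label{sec:appendix}

We prove Lemma~\ref{lem:cll} by removing one element of $N$ at a time. The induction step rests on the following inequality.

\begin{lemma}\label{lem:onestep}
For every probability vector $p$ on $[k]$ and all $u_j,v_j\geq0$,
\[
\Bigl(\sum_{j=1}^kp_ju_j\prod_{l\neq j}v_l\Bigr)^2\leq\prod_{j=1}^k\bigl(p_ju_j^2+(1-p_j)v_j^2\bigr).
\]
\end{lemma}
\begin{proof}
By continuity we may assume that all $p_j$ and $v_j$ are positive. With $y_j=u_j/v_j$ the claim reads
\[
\Bigl(\sum_jp_jy_j\Bigr)^2\leq\prod_j(1-p_j+p_jy_j^2).
\]
This is an equality when there is only one index. Otherwise merge the first two indices into one, with weight $q=p_1+p_2\leq1$ and value $y=(p_1y_1+p_2y_2)/q$. The left-hand side is unchanged. The right-hand side does not increase, because
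\begin{align*}
&(1-p_1+p_1y_1^2)(1-p_2+p_2y_2^2)-(1-q+qy^2)\\
&\qquad=p_1p_2\Bigl((y_1^2-1)(y_2^2-1)+\frac{(y_1-y_2)^2}q\Bigr)\geq p_1p_2(y_1y_2-1)^2\geq0.
\end{align*}
The claim follows by induction on the number of indices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cll}]
We use induction on $|N|$, the case $N=\emptyset$ being an equality. Choose $e$ and $i\in N_e$. The event $i\in x_j$ has probability $p_j=n_{e,j}/|N_e|$. Define $u_j,v_j\geq0$ by
\[
u_j^2=\E\bigl[\,|f_j(x_j)|^2\bigm|i\in x_j\bigr],\qquad v_j^2=\E\bigl[\,|f_j(x_j)|^2\bigm|i\notin x_j\bigr],
\]
with the value $0$ if the condition has probability zero. Then $\E|f_j(x_j)|^2=p_ju_j^2+(1-p_j)v_j^2$.

Suppose that $p_j>0$ and condition on $i\in x_j$. Deleting $i$ leaves a uniformly random tuple of a fixed type on $N\setminus\{i\}$. Under this conditioning $x_j$ is uniform among the members of $X_j$ that contain $i$, and for $l\neq j$ the set $x_l$ is uniform among the members of $X_l$ that avoid $i$. By the induction hypothesis, the conditional expectation of $\prod_lf_l(x_l)$ has absolute value at most $u_j\prod_{l\neq j}v_l$. Average over $j$ and apply Lemma~\ref{lem:onestep}.
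\end{proof}

\end{document}
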